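\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\LHam}{\mathcal{L}\mathrm{Ham}}
\newcommand{\KH}{K_{\mathrm{Ham}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}

\title[Non-Hamiltonian loops of Lagrangian tori]{Non-Hamiltonian loops of Lagrangian tori\\ with trivial flux and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

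\begin{abstract}
We show that a loop of Lagrangian submanifolds with zero flux and trivial monodromy need not be homotopic to a loop in a Hamiltonian orbit. This gives a negative answer to a question of Brendel, Chass\'e and Leclercq \cite[Question 6.2]{BCL}. Such loops are already found at small product tori: they exist in $\bb{C}^n$ and $\bb{CP}^n$ for all $n\geq 3$, in every closed symplectic $6$-manifold with discrete spherical periods, and in many closed $4$-manifolds. The main obstruction is a parity condition on the Gauss map, which comes from the index bundle of the holomorphic disks of minimal area. Furthermore, we use wall-crossing in $T^*S^2$ to produce a free group of infinite rank of such loops, all of which are contractible through Lagrangian immersions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The flux of a symplectic isotopy was introduced by Calabi \cite{Calabi} in 1970. A few years later, Banyaga \cite{Banyaga} proved that a symplectic isotopy of a closed manifold is homotopic, with fixed endpoints, to a Hamiltonian isotopy if and only if its flux vanishes. The difference between the two kinds of isotopies is thus completely measured by a cohomology class.

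An isotopy of a Lagrangian submanifold $L\subset(M,\omega)$ also has a flux, which lies in $H^1(L;\bb{R})$; see \cite{STV} for a systematic study. Here the direct analog of Banyaga's theorem fails. Chekanov \cite{Chekanov} and Eliashberg and Polterovich \cite{EP} found Lagrangian tori in $\bb{C}^2$ which are joined by a Lagrangian isotopy of zero flux but are not Hamiltonian isotopic.

This obstruction concerns only the endpoints of the isotopy, so it says nothing about loops. A loop, on the other hand, has a {\em monodromy}, which is a mapping class of $L$, and the monodromy of a Hamiltonian loop is strongly constrained by the works of Chekanov \cite{Chekanov}, M.-L. Yau \cite{Yau} and Hu, Lalonde and Leclercq \cite{HLL}, among others.

Let $\cu{L}$ be the space of Lagrangian submanifolds which are Lagrangian isotopic to $L$, and let $\LHam\subset\cu{L}$ be the Hamiltonian orbit of $L$. Brendel, Chass\'e and Leclercq \cite{BCL} recently combined flux and monodromy into a {\em flux-monodromy morphism} on $\pi_1(\cu{L})$, and asked whether it plays the role that flux plays in Banyaga's theorem:

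\begin{question}[Question 6.2 in \cite{BCL}]\label{ques:main}
Suppose that the flux-monodromy morphism vanishes on $\Lambda\in\pi_1(\cu{L})$. Can $\Lambda$ be deformed to a loop in $\LHam$?
\end{question}

In this paper we show that the answer is no. We write $K\subset\pi_1(\cu{L},L)$ for the subgroup of loops with zero flux whose monodromy is isotopic to the identity, and $\KH\subset K$ for the subgroup of those classes which are represented by loops in $\LHam$.

Let us call a connected symplectic manifold $(M,\omega)$ of dimension $2n$ {\em admissible} if it is closed or geometrically bounded, and $\omega(\pi_2(M))\subset\bb{R}$ is discrete. For such a manifold, we fix a closed Darboux ball $B\subset M$ of radius $R$ and a number $a>0$ satisfying
\begin{equation}\label{eqn:a}
\omega(\pi_2(M))\subset a\bb{Z},\qquad (2n-1)a<\frac{\pi R^2}{16}.
\end{equation}
We then consider the product torus
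$$L_a:=S^1(a)\times S^1(2a)\times\dots\times S^1(2a)\subset B,$$
where $S^1(a)\subset\bb{C}$ is the circle centered at $0$ which encloses area $a$. Our first result is proved in Section \ref{sec:disks}:

\begin{theorem}(=Theorem \ref{thm:main})\label{thm:main_intro}
Let $(M,\omega)$ be admissible of dimension $2n\geq 6$, and suppose that $c_2(M)$ takes even values on $\pi_4(M)$. Let $L=L_a$.
\begin{itemize}
\item[a)] The index of $\KH$ in $K$ is at least $2^{n-1}$.
\item[b)] If $n$ is even, or if $c_1(M)$ takes even values on $\pi_2(M)$, then some element of $K$ is not even freely homotopic to a loop in $\LHam$.
\end{itemize}
\end{theorem}

\begin{remark}
Cup products of classes of positive degree vanish on spheres, so the condition on $c_2$ holds whenever $w_4(M)$ is decomposable. This covers cotangent bundles, toric manifolds and projective complete intersections. It also covers every closed symplectic $6$-manifold, where $w_4=w_2^2$ by Wu's formula. Both a) and b) apply to $\bb{C}^n$ and $\bb{CP}^n$ for all $n\geq 3$.
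\end{remark}

The loops in Theorem \ref{thm:main_intro} stay inside the ball $B$. If we allow them to leave it, a simpler argument gives examples in dimension $4$ as well:

\begin{theorem}(=Theorem \ref{thm:sphere})\label{thm:sphere_intro}
Let $(M,\omega)$ be admissible of dimension $2n\geq 4$, and let $L=L_a$. Suppose that there is a nonzero spherical class $A\in H_2(M;\bb{Z})$ with $\omega(A)=c_1(A)=0$. Then $\KH\neq K$. If $A$ has infinite order, then $\KH$ has infinite index in $K$.
\end{theorem}

This applies, for example, to the monotone $S^2\times S^2$ and to every closed simply connected admissible manifold with $b_2\geq 3$.

Holomorphic disks are used in the proofs of both theorems, but the invariants which detect the loops depend only on their classes as loops of Lagrangian immersions. One might therefore hope to repair Question \ref{ques:main} by adding more topological invariants to flux and monodromy. In Section \ref{sec:walls} we prove that no invariant of the underlying loop of Lagrangian immersions is enough:

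\begin{theorem}(=Theorem \ref{thm:walls})\label{thm:walls_intro}
There exist a Lagrangian torus $L\subset T^*S^2$ and a free subgroup $F\subset K$ of infinite rank with the following properties.
\begin{itemize}
\item[a)] Every element of $F$ is represented by a loop of Lagrangian embeddings which is contractible through Lagrangian immersions.
\item[b)] No nontrivial element of $F$ is freely homotopic in $\cu{L}$ to a loop contained in the Hamiltonian orbit of any Lagrangian torus.
\end{itemize}
\end{theorem}

Several of our tools have precedents. The stable tangent bundle of a moduli space of disks was used to constrain Lagrangians by Abouzaid \cite{Abouzaid} and by Ekholm and Smith \cite{ES}, and to constrain families of Lagrangians by Dimitroglou Rizell and Evans \cite{DRE}. The idea of dragging a thin product torus around a $2$-sphere, which is behind Theorem \ref{thm:sphere_intro}, is due to Chekanov and Schlenk \cite{CS}. The tori in Section \ref{sec:walls} and their disk counts are well known \cite{EP, Auroux, AF, LM}; what we add is their use in constructing a homomorphism on $\pi_1(\cu{L})$.

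\begin{remark}
Our results do not decide whether such loops exist in $\bb{C}^2$ or $\bb{CP}^2$. Nor do they give a necessary and sufficient condition for a Lagrangian isotopy to be deformable to a Hamiltonian one, which is the subject of \cite[Question 6.1]{BCL}.
\end{remark}

\section{Lagrangian loops and Gauss maps}\label{sec:loops}

In this section, we fix our conventions and construct the loops needed for Theorems \ref{thm:main_intro} and \ref{thm:sphere_intro}. No holomorphic curves are used here.

\subsection{Flux and monodromy}

Let $L\subset M$ be a closed connected Lagrangian submanifold. We equip $\cu{L}$ with the $C^\infty$-topology. A Weinstein neighborhood of $L'\in\cu{L}$ identifies a neighborhood of $L'$ in $\cu{L}$ with a convex open set of closed $1$-forms on $L'$. We call such a neighborhood a {\em chart}. The space of Lagrangian embeddings of $L$ with image in $\cu{L}$ is a principal $\mathrm{Diff}(L)$-bundle over $\cu{L}$, so paths and homotopies in $\cu{L}$ can be lifted to it.

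\begin{definition}
Let $f_t:L\to M$, $t\in[0,1]$, be a smooth path of Lagrangian embeddings, and put $\alpha_t:=\omega(\partial_tf_t,df_t(\cdot))$. The {\em flux} of the path is $\int_0^1[\alpha_t]\,dt\in H^1(L;\bb{R})$. The path is {\em exact} if $[\alpha_t]=0$ for all $t$. If $f_1(L)=f_0(L)$, its {\em monodromy} is the isotopy class of $f_0^{-1}\circ f_1$.
\end{definition}

Exact paths are precisely those whose images are moved by a Hamiltonian isotopy. A loop in $\cu{L}$ has trivial monodromy if and only if it lifts to a loop of embeddings $f=(f_t)_{t\in S^1}$, where $S^1=\bb{R}/\bb{Z}$. We also regard such a loop as a map $f:S^1\times L\to M$. Up to sign, its flux takes $x\in H_1(L;\bb{Z})$ to the symplectic area of the {\em swept class}
$$f_*([S^1]\times x)\in H_2(M;\bb{Z}).$$
In particular, a loop of embeddings in a region where $\omega$ is exact defines an element of $K$.

\begin{lemma}\label{lem:exact}
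Suppose that $H_1(L;\bb{Z})\to H_1(M;\bb{Z})$ is zero. Then every continuous loop in $\cu{L}$ which is contained in $\LHam$ is homotopic, with fixed base point, to a smooth exact loop.
\end{lemma}
\begin{proof}
All members of $\LHam$ have the same countable group of periods $\omega(H_2(M,L;\bb{Z}))$. In a chart centered at $L'$, the area of a relative class $x$ on the graph of $\alpha$ is $\omega(x)\pm\inner{[\alpha],\partial x}$. Along a path in $\LHam$ this function is continuous with countable image, so it is constant. Since $\partial$ is surjective, $[\alpha]$ is constant. Now subdivide the loop into paths lying in charts, replace each of them by the straight segment with the same endpoints, and reparametrize so that the result is smooth.
\end{proof}

\subsection{The Gauss map}

Choose a compatible almost complex structure $J_0$ on $M$ which is standard on $B$, and let $\Fr(M)$ be the unitary frame bundle. We have $\Fr(B)=B\times U(n)$, and we write $\tau_0$ for the standard frame at the center of $B$.

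Let $\theta_1,\dots,\theta_n$ be the angular coordinates on $T^n$ and $e_1,\dots,e_n$ be the corresponding basis of $H_1(T^n;\bb{Z})$. We parametrize $L_a$ by
$$\ell:T^n\to B,\qquad \ell(\theta)=(\rho_1e^{i\theta_1},\dots,\rho_ne^{i\theta_n}),$$
where $\rho_1,\dots,\rho_n$ are the radii of its factors.

\begin{definition}
The {\em Gauss map} of a loop $f$ of Lagrangian immersions of $T^n$ is the map
$$G_f:S^1\times T^n\to\Fr(M)$$
obtained by orthonormalizing the frame $(\partial f_t/\partial\theta_1,\dots,\partial f_t/\partial\theta_n)$.
\end{definition}

For example, the frame of $\ell$ is $\Delta(\theta):=\mathrm{diag}(ie^{i\theta_1},\dots,ie^{i\theta_n})$.

Let $x_3\in H^3(U(n);\bb{Z})$ be the primitive generator. It restricts to a generator on $SU(2)$, and $(C_1C_2)^*x_3=C_1^*x_3+C_2^*x_3$ for maps $C_1,C_2$ to $U(n)$. If $f$ takes values in $B$, we regard $x_3$ as a class on $\Fr(B)$ and define $\beta_f\in H^2(T^n;\bb{Z})$ by
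$$\inner{\beta_f,y}:=\inner{G_f^*x_3,[S^1]\times y},\qquad y\in H_2(T^n;\bb{Z}).$$
We view $\beta_f$ as an alternating form on $H_1(T^n;\bb{Z})$. It is additive under concatenation of loops. By primitivity, it does not change if $G_f$ is multiplied by a map to $U(n)$ which is independent of $t$. It follows that
\begin{equation}\label{eqn:reparam}
\beta_{f\circ\psi}=\psi^*\beta_f\quad\text{for all }\psi\in\mathrm{Diff}(T^n).
\end{equation}

\subsection{Loops of product tori}

We will use Gromov's $h$-principle for subcritical isotropic embeddings in its parametric, relative form (see \cite{PDR} and \cite[Section 12.4]{EM}). It says the following. Let $V$ be a closed manifold of dimension less than $n$, and let $h_t:V\to M$ be a path of embeddings with $h_t^*\omega$ exact and with $h_0,h_1$ isotropic. Suppose that $dh_t$ is homotopic through monomorphisms, relative to $t=0,1$, to a path $H_t$ of isotropic monomorphisms. Then there is a path of isotropic embeddings from $h_0$ to $h_1$ whose differential is homotopic to $H_t$ through isotropic monomorphisms, relative to $t=0,1$.

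\begin{lemma}\label{lem:realize}
Let $n\geq 2$. Let $\Xi:S^1\times T^n\to\Fr(M)$ be a map with $\Xi(0,\cdot)=\tau_0$ which does not depend on one of the coordinates $\theta_k$. Then there is a loop $f$ of Lagrangian embeddings with $f_0=\ell$ such that $G_f$ is homotopic to $\Xi\cdot\Delta$. The same holds with the interior of $B$ in place of $M$.
\end{lemma}
\begin{proof}
Let $T^{n-1}$ be the torus with coordinates $\theta_l$, $l\neq k$. Let $\iota:T^{n-1}\to B$ be the isotropic embedding obtained from $\ell$ by setting $\rho_k=0$, and let $\Delta'$ be obtained from $\Delta$ by setting the $k$-th diagonal entry equal to $1$. The map $(\iota,\Delta')$ is homotopic to $\tau_0\cdot\Delta'$ by radial contraction. Conjugating the loop $\Xi\cdot\Delta'$ by this homotopy, we get
$$\Gamma:S^1\times T^{n-1}\to\Fr(M),\qquad \Gamma(0,\cdot)=(\iota,\Delta').$$

Since $2(n-1)+1<2n$, we may assume by general position that $\Gamma$ covers a loop $h_t$ of embeddings. They are null-homotopic, so $h_t^*\omega$ is exact. Omitting the $k$-th vector of $\Gamma$ and rescaling the others by the constants $\rho_l$, we get a loop $H_t$ of isotropic monomorphisms with $H_0=d\iota$. It is homotopic to $dh_t$ relative to $t=0$, because $S^1\times T^{n-1}$ has dimension $n$ and the Stiefel manifold of $(n-1)$-frames in $\bb{R}^{2n}$ is $n$-connected. The $h$-principle now gives a loop $\iota_t$ of isotropic embeddings with $\iota_0=\iota$. By lifting the homotopy from $H_t$ to $d\iota_t$ along $\Fr(M)\to\Fr(M)/U(1)$, we obtain a loop $\nu_t$ of unit sections of the symplectic normal bundles, standard at $t=0$, such that the frame formed by $d\iota_t$ and $\nu_t$ is homotopic to $\Gamma$.

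The isotropic neighborhood theorem \cite{Weinstein}, applied with the parameter $t$, gives a loop $\Psi_t$ of symplectic embeddings of a neighborhood of $\iota(T^{n-1})$ such that $\Psi_0=\mathrm{id}$, $\Psi_t\circ\iota=\iota_t$, and $d\Psi_t(\zeta\nu_0)=\zeta\nu_t$ for $\zeta\in\bb{C}$. Let $\ell^\epsilon$ be obtained from $\ell$ by setting $\rho_k=\epsilon$. For small $\epsilon>0$, the maps $\Psi_t\circ\ell^\epsilon$ form a loop of Lagrangian embeddings. As $\epsilon\to0$, its Gauss map converges to the frame formed by $d\iota_t$ and $ie^{i\theta_k}\nu_t$, so it is homotopic to $\Xi\cdot\Delta$. Conjugating this loop by the path of product tori from $\ell$ to $\ell^\epsilon$ gives $f$.
\end{proof}

\begin{corollary}\label{cor:realize}
If $n\geq 3$, then every class in $H^2(T^n;\bb{Z})$ is equal to $\beta_f$ for some loop $f$ of Lagrangian embeddings in $B$ with $f_0=\ell$.
\end{corollary}
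\begin{proof}
Fix $i<j$. Let $\Xi$ be a degree one map from the $3$-torus with coordinates $(t,\theta_i,\theta_j)$ to $SU(2)\subset U(n)$ which is equal to $1$ at $t=0$. We identify $U(n)$ with the fiber of $\Fr(B)$ through $\tau_0$. Since $n\geq3$, some $\theta_k$ does not occur in $\Xi$, and Lemma \ref{lem:realize} gives a loop in $B$ with $\beta_f=\pm e_i^*\wedge e_j^*$. The claim follows by additivity.
\end{proof}

\section{Disks of minimal area along exact loops}\label{sec:disks}

Throughout this section, $(M,\omega)$ is admissible and $a$ satisfies \eqref{eqn:a}. If $M$ is not compact, all almost complex structures agree with a fixed geometrically bounded one outside a compact set. We write $D\subset\bb{C}$ for the closed unit disk.

\subsection{Families of disks}

For $I\subset\{2,\dots,n\}$, let $T^I\subset T^n$ be the subtorus with coordinates $\theta_i$, $i\in I$. We will only need $|I|\leq 1$.

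\begin{proposition}\label{prop:family}
Let $g$ be an exact loop of Lagrangian embeddings of $T^n$ with $g_0=\ell$, and let $I\subset\{2,\dots,n\}$. Then there exist a closed connected manifold $\Sigma$ of dimension $|I|+1$ and maps
$$q:\Sigma\to S^1\times T^I,\qquad b:\Sigma\times\partial D\to S^1\times T^n,\qquad U:\Sigma\times D\to M$$
such that
\begin{itemize}
\item[a)] some regular value of $q$ has exactly one preimage;
\item[b)] $U|_{\Sigma\times\partial D}=g\circ b$, and $b$ is homotopic to $(\sigma,e^{i\phi})\mapsto q(\sigma)+\phi e_1$;
\item[c)] $T\Sigma$ is stably isomorphic to the index bundle of a family of real Cauchy--Riemann operators on $U^*TM$, with boundary condition the real span of $G_g\circ b$.
\end{itemize}
\end{proposition}
\begin{proof}
We first determine the $J_0$-holomorphic disks of area $a$ with boundary on $L_a$. By \eqref{eqn:a}, $L_a$ lies in the open ball of radius $R/4$. If a disk meets the sphere of radius $R/2$, the monotonicity inequality in a ball of radius $R/4$ shows that its area is at least $\pi R^2/16>a$. Hence our disks lie in $B$, and their coordinates are multiples of finite Blaschke products. If these have degrees $d_1,\dots,d_n$, the area is $a(d_1+2d_2+\dots+2d_n)$. So, up to reparametrization, the disks of area $a$ are
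\begin{equation}\label{eqn:standard}
z\mapsto(\rho_1z,\rho_2e^{i\theta_2},\dots,\rho_ne^{i\theta_n}).
\end{equation}
They are regular, as the linearized operator is a sum of rank one operators of Maslov indices $2,0,\dots,0$ (see \cite[Appendix C]{MS}).

Put $L_t:=g_t(T^n)$. Since $L_a\subset B$ and the loop is exact, \eqref{eqn:a} gives $\omega(\pi_2(M,L_t))=a\bb{Z}$ for all $t$. Extend $J_0$ to a loop $J_t$ of compatible almost complex structures. Let $\widetilde{\cu{N}}$ be the space of pairs $(t,u)$, where $u:(D,\partial D)\to(M,L_t)$ is a $J_t$-holomorphic disk of area $a$ and Maslov index $2$, and set
$$\cu{N}:=\widetilde{\cu{N}}/\mathrm{Aut}(D,1).$$
Every nonconstant holomorphic disk or sphere has area at least $a$, so $\cu{N}$ is compact by Gromov compactness \cite{Gromov}. For the same reason, Lazzarini's decomposition theorem \cite{Lazzarini} shows that all disks of area $a$ are simple. Hence for a generic extension $J_t$, the space $\widetilde{\cu{N}}$ is cut out transversally and $\cu{N}$ is a closed manifold of dimension $n+1$.

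Consider the evaluation map
$$ev:\cu{N}\to S^1\times T^n,\qquad ev(t,[u])=(t,g_t^{-1}(u(1))).$$
By the first paragraph, every point of $\{0\}\times T^n$ is a regular value with exactly one preimage. The preimage of a generic translate of $S^1\times T^I$ is a closed submanifold of $\cu{N}$ with trivial normal bundle. Its part over $t=0$ is a copy of $T^I$, which is connected. Let $\Sigma$ be the component containing this part, and let $q$ be the restriction of $ev$, translated back to $S^1\times T^I$. Then a) holds.

The group $\mathrm{Aut}(D,1)$ is contractible, so the bundle $\widetilde{\cu{N}}\to\cu{N}$ has a section $\sigma\mapsto(t_\sigma,u_\sigma)$. We define
$$U(\sigma,z):=u_\sigma(z),\qquad b(\sigma,z):=(t_\sigma,g_{t_\sigma}^{-1}(u_\sigma(z))).$$
Since $\Sigma$ is connected and contains disks of the form \eqref{eqn:standard}, every loop $b(\sigma,\cdot)$ has class $e_1$. Also, $b(\cdot,1)=ev|_\Sigma$. A map to a torus is determined up to homotopy by its effect on $H_1$, so b) follows.

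Finally, $T\Sigma$ is stably isomorphic to the pullback of $T\widetilde{\cu{N}}$. This is the kernel bundle of the surjective operators obtained from the linearized Cauchy--Riemann operators by adding the variable $t$. Its class in $KO(\Sigma)$ is the index bundle plus a trivial line, which gives c).
\end{proof}

The case $I=\emptyset$ already yields one of our theorems.

\begin{theorem}\label{thm:sphere}
Let $(M,\omega)$ be admissible of dimension $2n\geq 4$, and let $L=L_a$. Suppose that there is a nonzero spherical class $A\in H_2(M;\bb{Z})$ with $\omega(A)=c_1(A)=0$. Then $\KH\neq K$. If $A$ has infinite order, then $\KH$ has infinite index in $K$.
\end{theorem}
\begin{proof}
Since $c_1(A)=0$, a sphere representing $A$ lifts to a sphere in $\Fr(M)$ based at $\tau_0$. Compose it with the map from the $2$-torus with coordinates $(t,\theta_1)$ to $S^2$ which collapses the $1$-skeleton. The resulting map $\Xi$ does not depend on $\theta_2$. By Lemma \ref{lem:realize}, there is a loop $f$ based at $\ell$ for which $e_1$ sweeps $A$ and $e_2,\dots,e_n$ sweep zero. Since $\omega(A)=0$, it defines an element $\Lambda\in K$.

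Suppose that $\Lambda^k\in\KH$. By Lemma \ref{lem:exact} and homotopy lifting, the $k$-th iterate of $f$ is homotopic to an exact loop of embeddings $g$ with $g_0=\ell$. Apply Proposition \ref{prop:family} with $I=\emptyset$. Then $\Sigma$ is a circle and $q$ has degree $\pm1$. The boundary of the solid torus $U:\Sigma\times D\to M$ therefore represents $\pm g_*([S^1]\times e_1)=\pm kA$. Hence $kA=0$, and both assertions follow.
\end{proof}

\subsection{The parity theorem}

Let $\Sigma$ be a closed connected surface, $E\to\Sigma\times D$ be a complex vector bundle and $\tau$ be a frame of $E$ along $\Sigma\times\partial D$. The real Cauchy--Riemann operators on the disks $\{\sigma\}\times D$ with boundary condition $\mathrm{span}_{\bb{R}}\tau$ have an index bundle $\Ind(E,\tau)\in KO(\Sigma)$, which depends only on the homotopy class of $(E,\tau)$.

If $\Sigma$ is oriented, we also have the relative Chern number $c_2(E,\tau)\in\bb{Z}$. The group $H^2(\Sigma\times D,\Sigma\times\partial D;\bb{Z})$ is generated by a class $\eta$ pulled back from $(D,\partial D)$, and $\eta^2=0$. So $c_1(E,\tau)^2=0$ and $c_2(E,\tau)=-\ch_2(E,\tau)$. It follows that $c_2$ is additive under direct sums. Since $x_3$ is, up to sign, the degree $3$ part of the odd Chern character, we also have
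\begin{equation}\label{eqn:change}
c_2(E,\tau\cdot C)=c_2(E,\tau)\pm\inner{C^*x_3,[\Sigma\times\partial D]}
\end{equation}
for every map $C$ from $\Sigma\times\partial D$ to the unitary group.

\begin{proposition}\label{prop:parity}
Suppose that $c_2(M)$ takes even values on $\pi_4(M)$. Let $f$ be a loop of Lagrangian embeddings of $T^n$ in $B$. If $f$ is freely homotopic, through Lagrangian immersions in $M$, to an exact loop of embeddings $g$ with $g_0=\ell$, then $\beta_f(e_1,e_j)$ is even for all $j$.
\end{proposition}
\begin{proof}
Let $j\geq2$. Apply Proposition \ref{prop:family} with $I=\{j\}$, and put $E:=U^*TM$ and $\tau:=G_g\circ b$. Then $T\Sigma$ is stably isomorphic to $\Ind(E,\tau)$. By Lemma \ref{lem:index} below, $\Sigma$ is orientable and
\begin{equation}\label{eqn:even}
c_2(E,\tau)\equiv\inner{w_2(T\Sigma),[\Sigma]}=0\pmod 2.
\end{equation}

Attach the homotopy from $g\circ b$ to $f\circ b$ to $U$ as a collar. We obtain a map $U':\Sigma\times D\to M$ with boundary $f\circ b$, and a bundle $E':=U'^*TM$ satisfying
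$$c_2(E',G_f\circ b)=c_2(E,\tau).$$
The boundary of $U'$ lies in $B$, so $E'$ has a second boundary frame $\tau_B$, namely the constant frame of $B$. By a) and b) of Proposition \ref{prop:family}, $b_*[\Sigma\times\partial D]$ is, up to sign, the class of the $3$-torus with coordinates $(t,\theta_1,\theta_j)$. Hence \eqref{eqn:change} gives
\begin{equation}\label{eqn:compare}
c_2(E,\tau)=c_2(E',\tau_B)\pm\beta_f(e_1,e_j).
\end{equation}

After contracting the boundary of $U'$ to the center of $B$, we get a map to $M$ from
$$(\Sigma\times D)/(\Sigma\times\partial D)=\Sigma_+\wedge S^2,$$
and $c_2(E',\tau_B)$ is the value of $c_2(M)$ on the image of the fundamental class. The top cell of an orientable surface is attached along a product of commutators, which becomes null-homotopic after suspension. So $\Sigma_+\wedge S^2$ is homotopy equivalent to a wedge of spheres, and its fundamental class is spherical. By assumption, $c_2(E',\tau_B)$ is even. The proposition now follows from \eqref{eqn:even} and \eqref{eqn:compare}.
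\end{proof}

It remains to establish the index formula used above. It is a form of Bott periodicity.

\begin{lemma}\label{lem:index}
We have $w_1(\Ind(E,\tau))=0$. If $\Sigma$ is oriented, then
$$\inner{w_2(\Ind(E,\tau)),[\Sigma]}\equiv c_2(E,\tau)\pmod 2.$$
\end{lemma}
\begin{proof}
Extend $\tau|_{\Sigma\times\{1\}}$ to a trivialization of $E$. Then $\tau$ becomes a map from $\Sigma$ to the based loop space of a complex general linear group. Adding a summand $(\bb{C},1)$ or $(\bb{C},z)$ changes the index by a trivial bundle and does not change $c_2$. By Bott periodicity \cite{AB}, after adding such summands and applying a homotopy, we may assume that $E=\bb{C}^N$ and
$$\tau(\sigma,z)=zP_\sigma+(1-P_\sigma),$$
where $P$ is the orthogonal projection onto a complex subbundle $W\subset\Sigma\times\bb{C}^N$.

We use the standard operator $\bar\partial$. The substitution $v=(zP_\sigma+1-P_\sigma)w$ identifies its kernel with the space of maps $w$ to $\bb{C}^N$ which are real on $\partial D$ and holomorphic on $D$, except for at most a simple pole at $0$ with residue in $W_\sigma$. These are the maps
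$$w(z)=r+cz^{-1}+\bar cz,\qquad r\in\bb{R}^N,\quad c\in W_\sigma.$$
The Fredholm index is $N+2\,\mathrm{rk}\,W$ by Riemann--Roch, so the operator is surjective. Therefore $\Ind(E,\tau)=\bb{R}^N\oplus W_{\bb{R}}$, which has $w_1=0$ and $w_2\equiv c_1(W)$.

On the other hand, the relative K-theory class of $(E,\tau)$ is, up to sign, the product of $W$ with the Bott class. Its Chern character is $\pm\ch(W)\eta$, so $c_2(E,\tau)=\pm\inner{c_1(W),[\Sigma]}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be admissible of dimension $2n\geq 6$, and suppose that $c_2(M)$ takes even values on $\pi_4(M)$. Let $L=L_a$.
\begin{itemize}
\item[a)] The index of $\KH$ in $K$ is at least $2^{n-1}$.
\item[b)] If $n$ is even, or if $c_1(M)$ takes even values on $\pi_2(M)$, then some element of $K$ is not even freely homotopic to a loop in $\LHam$.
\end{itemize}
\end{theorem}
\begin{proof}
a) Every loop $f$ of Lagrangian embeddings in $B$ with $f_0=\ell$ defines an element of $K$. If this element lies in $\KH$, then by Lemma \ref{lem:exact} and homotopy lifting, $f$ is homotopic to an exact loop of embeddings based at $\ell$. By Proposition \ref{prop:parity}, the vector
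$$\big(\beta_f(e_1,e_2),\dots,\beta_f(e_1,e_n)\big)\in(\bb{Z}/2)^{n-1}$$
is then zero. This vector is additive in $f$, and it takes all $2^{n-1}$ values by Corollary \ref{cor:realize}. Loops with different values lie in different cosets of $\KH$.

b) Suppose that the loop of submanifolds defined by $f$ is freely homotopic to a loop in $\LHam$. After a Hamiltonian isotopy, the latter passes through $L_a$ at $t=0$, and by Lemma \ref{lem:exact} we may take it to be exact. Lift the homotopy to embeddings, starting from $f$. After reparametrizing by a fixed $\psi\in\mathrm{Diff}(T^n)$, we find that $f\circ\psi$ is freely homotopic to an exact loop $g$ with $g_0=\ell$. By Proposition \ref{prop:parity} and \eqref{eqn:reparam}, the primitive class $v:=\psi_*e_1$ satisfies
\begin{equation}\label{eqn:kernel}
\beta_f(v,\cdot)\equiv0\pmod 2.
\end{equation}

If $n$ is even, Corollary \ref{cor:realize} allows us to choose $f$ with $\beta_f$ nondegenerate modulo $2$, and then \eqref{eqn:kernel} is impossible.

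Now suppose that $c_1(M)$ is even on $\pi_2(M)$. Put $\xi:=e_1^*+\dots+e_n^*$, so that $2\xi$ is the Maslov class of $L_a$ in $B$, and choose $f$ with $\beta_f=\xi\wedge e_1^*$. At $t=0$, the homotopy is a path of Lagrangian embeddings from $\ell\circ\psi$ to $\ell$. Transporting a disk \eqref{eqn:standard} backwards along it, we get a class in $\pi_2(M,L_a)$ with boundary $v$ and Maslov index $2$. Hence $2=2\xi(v)+2c_1(S)$ for some $S\in\pi_2(M)$, and $\xi(v)$ is odd. But then $\beta_f(v,\cdot)$ is congruent to $e_1^*$ or to $e_1^*+\xi$ modulo $2$. Both are nonzero, which contradicts \eqref{eqn:kernel}.
\end{proof}

\section{Wall-crossing in $T^*S^2$}\label{sec:walls}

We now turn to loops which cannot be detected by their Gauss maps. We identify $T^*S^2$ with the affine quadric $\{w_1^2+w_2^2+z^2=1\}\subset\bb{C}^3$, equipped with the standard symplectic form $\omega=d\lambda$. In the coordinates $u=w_1+iw_2$ and $v=w_1-iw_2$, it becomes
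$$M=\{(u,v,z)\in\bb{C}^3:uv=1-z^2\}.$$

\subsection{Three monotone tori}

The circle action $(e^{i\theta}u,e^{-i\theta}v,z)$ is Hamiltonian, with moment map proportional to $|u|^2-|v|^2$. Let $\gamma\subset\bb{C}$ be a round circle, oriented counterclockwise, and let $c\in\bb{R}$. If $c=0$, we require that $\pm1\notin\gamma$. Then
$$T(\gamma,c):=\{(u,v,z)\in M: z\in\gamma,\ |u|^2-|v|^2=c\}$$
is an embedded Lagrangian torus, which depends smoothly on $(\gamma,c)$.

Let $m\in H_1(T(\gamma,c);\bb{Z})$ be the class of an orbit, so that $\int_m\lambda=\pi c/2$. Where $u\neq0$ on the torus, let $e^+$ be the class of a lift of $\gamma$ along which $\arg u$ is constant. Define $e^-$ in the same way using $v$. Thus $e^+$ is defined for all $\gamma$ if $c>0$, and $e^-$ is defined for all $\gamma$ if $c<0$. If $\gamma$ avoids the points $\pm1$ and encloses $j$ of them, then both are defined and
\begin{equation}\label{eqn:shear}
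e^-=e^++jm.
\end{equation}
The holomorphic volume form $du\wedge dz/u=-dv\wedge dz/v$ has phase $\arg(i\gamma')$ on the torus. Hence the Maslov class is given by $\mu(e^\pm)=2$ and $\mu(m)=0$.

We take $L:=T(\gamma_*,1)$ for a fixed circle $\gamma_*$. For every $L'\in\cu{L}$, the Maslov class has image $2\bb{Z}$, and its kernel has a generator $m$ which is unique up to sign.

\begin{definition}
The {\em wall} is the closed subset
$$\cu{W}:=\left\{L'\in\cu{L}:\int_m\lambda=0\right\}.$$
For $j=0,1,2$, fix a circle $\gamma_j$ which avoids $\pm1$ and encloses $j$ of these points, and let $\cu{W}_j$ be the path component of $\cu{W}$ containing $T(\gamma_j,0)$.
\end{definition}

In a chart, $\int_m\lambda$ is a nonconstant affine function. So if the chart meets $\cu{W}$, the intersection is a convex subset of a hyperplane, and it divides the chart into two sides.

\begin{lemma}\label{lem:distinct}
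The components $\cu{W}_0,\cu{W}_1,\cu{W}_2$ are distinct.
\end{lemma}
\begin{proof}
We recall the count of disks of Maslov index $2$ on $T(\gamma_j,0)$ for the standard complex structure (cf. \cite{EP, Auroux, LM}). The $z$-coordinate $Z$ of such a disk has degree one on the boundary, so it is a biholomorphism onto the disk bounded by $\gamma_j$. Write $1-Z^2=b_1\cdots b_j\,h^2$, where the $b_i$ are Blaschke factors and $h$ has no zeros. The functions $u/h$ and $v/h$ have product $b_1\cdots b_j$ and equal moduli on $\partial D$, so both are Blaschke products. Therefore
$$u=e^{i\phi}h\prod_{i\in I}b_i,\qquad v=e^{-i\phi}h\prod_{i\notin I}b_i$$
for some $\phi\in\bb{R}$ and $I\subset\{1,\dots,j\}$, and all these choices occur. The disks are embedded. Their tangent and normal bundles have Maslov indices $2$ and $0$, so they are regular. For fixed $I$, their boundaries foliate the torus and have class $e^++|I|m$. Thus there are $\binom{j}{k}$ disks through each point with boundary class $e^++km$.

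For every $L'\in\cu{W}$ we have $[\lambda|_{L'}]=\kappa\mu$ with $\kappa\in\bb{R}$. The disks above show that $\kappa>0$ for $T(\gamma_j,0)$. By a theorem of Viterbo \cite{Viterbo}, $T^*S^2$ contains no exact Lagrangian torus, so $\kappa$ never vanishes. Hence all tori in $\cu{W}_j$ are monotone.

Along a path of monotone tori, the disks of Maslov index $2$ have minimal area. They are therefore simple and do not bubble, and the usual cobordism argument shows that their number modulo $2$ through a point, in each boundary class, is constant. In particular, the largest integer $k$ such that two boundary classes with odd count differ by $km$ is constant on $\cu{W}_j$. By the first paragraph, it is equal to $j$.
\end{proof}

\subsection{A homomorphism to a free product}

Consider the group
$$\cu{G}:=\inner{s_0,s_1,s_2\mid s_0^2=s_1^2=s_2^2=1}.$$

\begin{proposition}\label{prop:Phi}
To each path $p$ in $\cu{L}$ with endpoints outside $\cu{W}$, one can assign an element $\Phi(p)\in\cu{G}$ such that
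\begin{itemize}
\item[a)] $\Phi$ is multiplicative and invariant under homotopies with fixed endpoints;
\item[b)] $\Phi(p)=1$ if $p$ avoids $\cu{W}$, and $\Phi(p)=s_j$ if $p$ meets $\cu{W}$ exactly once, transversally and at a point of $\cu{W}_j$;
\item[c)] if a loop $p$ is freely homotopic to a loop contained in one Hamiltonian orbit, then $\Phi(p)^2=1$.
\end{itemize}
\end{proposition}
\begin{proof}
Call a path {\em short} if it lies in a chart and its endpoints are outside $\cu{W}$. A short path meets at most one component of $\cu{W}$. Transport $m$ along it. We assign $s_j$ to the path if it meets $\cu{W}_j$ and $\int_m\lambda$ has opposite signs at its endpoints, and we assign $1$ otherwise. This rule does not refer to the chart. Within a given chart it is multiplicative and depends only on the endpoints.

The complement of $\cu{W}$ is dense, so every path is homotopic to a concatenation of short ones, and we define $\Phi$ by taking the product. A homotopy between two such concatenations can be subdivided into squares lying in charts, and perturbed so that the vertices are outside $\cu{W}$. The product around each square is $1$. Hence $\Phi$ is well defined and satisfies a) and b).

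The number $|\int_m\lambda|$ is constant on a Hamiltonian orbit. So a loop in one orbit either avoids $\cu{W}$ or lies in a single component of $\cu{W}$. In both cases it is homotopic to a concatenation of short paths which together meet at most one component. Hence $\Phi(p)$ is conjugate to $1$ or to some $s_j$, which gives c).
\end{proof}

\begin{theorem}\label{thm:walls}
For the torus $L=T(\gamma_*,1)\subset T^*S^2$, there exists a free subgroup $F\subset K$ of infinite rank with the following properties.
\begin{itemize}
\item[a)] Every element of $F$ is represented by a loop of Lagrangian embeddings which is contractible through Lagrangian immersions.
\item[b)] No nontrivial element of $F$ is freely homotopic in $\cu{L}$ to a loop contained in the Hamiltonian orbit of any Lagrangian torus.
\end{itemize}
\end{theorem}
\begin{proof}
For $j=0,1,2$, define a path $p_j$ from $T(\gamma_*,1)$ to $T(\gamma_*,-1)$ in three steps. First move $\gamma_*$ to $\gamma_j$ with $c=1$, then decrease $c$ to $-1$, and finally move $\gamma_j$ back to $\gamma_*$. This path meets $\cu{W}$ only at $T(\gamma_j,0)$, so $\Phi(p_j)=s_j$. By \eqref{eqn:shear}, it transports the basis $(e^+,m)$ to $(e^--jm,m)$.

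Let $\Lambda_j:=p_jp_0^{-1}\in\pi_1(\cu{L},L)$ for $j=1,2$. The elements $\Phi(\Lambda_j)=s_js_0$ freely generate the subgroup of words of even length in $\cu{G}$. Hence $\inner{\Lambda_1,\Lambda_2}$ is free of rank $2$, and $\Phi$ sends each of its nontrivial elements to an element of infinite order. By Proposition \ref{prop:Phi}, property b) holds for this whole group.

The monodromy of $\Lambda_j$ acts by $(e^+,m)\mapsto(e^+-jm,m)$. Let $F_0$ be the kernel of the homomorphism
$$\inner{\Lambda_1,\Lambda_2}\to\bb{Z},\qquad\Lambda_j\mapsto j.$$
It is free of infinite rank. A diffeomorphism of $T^2$ which acts trivially on homology is isotopic to the identity, so the elements of $F_0$ have trivial monodromy. Since $\omega$ is exact, we have $F_0\subset K$.

Fix a parametrization of $L$ and lift a free basis of $F_0$ to loops of embeddings based at it. This lifts every element of $F_0$, and defines a homomorphism $F_0\to\pi_1(\cu{I})$, where $\cu{I}$ is the space of Lagrangian immersions $T^2\to M$. Since $\omega$ is exact, the Gromov--Lees theorem \cite{PDR, Lees} (see also \cite{EM}) says that the Gauss map is a weak homotopy equivalence from $\cu{I}$ to $\mathrm{Map}(T^2,Y)$, where $Y:=\Fr(M)$. Consider the fibration sequences
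$$\mathrm{Map}_*(T^2,Y)\to\mathrm{Map}(T^2,Y)\to Y,\qquad \Omega^2Y\to\mathrm{Map}_*(T^2,Y)\to\Omega Y\times\Omega Y.$$
The group $\pi_1(Y)$ is cyclic because $M$ is simply connected. So these sequences show that $\pi_1(\cu{I})$ is solvable of derived length at most $3$. Let $F$ be the third derived subgroup of $F_0$. It is free of infinite rank and has trivial image in $\pi_1(\cu{I})$, which proves a).
\end{proof}

We close with an explicit loop which answers Question \ref{ques:main} without any use of the $h$-principle.

\begin{example}
The loop $\Lambda:=\Lambda_2\Lambda_1^{-2}$ is homotopic to $p_2p_1^{-1}p_0p_1^{-1}$. It consists of tori $T(\gamma,c)$ and crosses the level $c=0$ four times, with $\gamma$ enclosing $2$, $1$, $0$ and $1$ of the points $\pm1$ respectively. The four shears \eqref{eqn:shear} cancel because $2-1+0-1=0$, so $\Lambda\in K$. On the other hand,
$$\Phi(\Lambda)=s_2s_1s_0s_1$$
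has infinite order. Hence $\Lambda$ is not freely homotopic to a loop in any Hamiltonian orbit.
\end{example}

\end{document}
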